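# Exactness of the Gaussian Closure Approximation for Phase Ordering Dynamics in Infinite Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closure theories of phase ordering assume that the order parameter is a nonlinear function of a Gaussian field. For a non-conserved order parameter this assumption has long been conjectured to become exact as the spatial dimension $d$ tends to infinity. We prove this for the time-dependent Ginzburg–Landau equation with Gaussian initial data, at full coupling and over any finite growth of the domain size. We determine both the nonlinear function and the covariance of the field. Letting the time tend to infinity afterwards gives the Ohta–Jasnow–Kawasaki scaling function and an autocorrelation exponent $d/2$ to leading order.

## 1 Introduction

A quench into a two-phase region produces domains whose typical size $L(t)$ grows with time. For a non-conserved scalar order parameter $\psi$ one expects dynamical scaling with $L\sim t^{1/2}$ [1]. The standard theories of the correlation functions are closure approximations, which postulate that $\psi$ is a function of a smooth Gaussian field. This is the basis of the work of Ohta, Jasnow and Kawasaki (OJK) [2], Oono and Puri [3], and Mazenko [4].

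Yeung, Oono and Shinozaki [5] examined the postulate itself. They noted that its implementations disagree, and showed numerically that it fails more seriously for a conserved order parameter (see [6, 7] for later forms of that obstruction). Following Liu and Mazenko [8], they also found that the competing non-conserved closures coincide as $d\to\infty$. They suggested, explicitly without proof, that the postulate is valid in this limit.

Bray and Humayun [9] gave a formal argument for this conjecture using a specially chosen potential. Expansions about the OJK theory by Emmott [10] and Mazenko [11] gave corrections that vanish at large $d$. None of these arguments controls the neglected terms.

Rigorous work has kept $d$ fixed. Hairer, Lê and Rosati [12] showed that the first interfaces formed from weak noise are the nodal set of a Gaussian field, but did not determine the statistics of the later coarsening. Gaussian limits have been proved at weak coupling in $d=2$ [13, 14] and for an absorbing nonlinearity in $d\ge3$ [15]. These limits do not describe coarsening domains.

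In this paper we prove the conjecture, with $d\to\infty$ taken before $t\to\infty$. The difficulty is that the pattern at a given time grows from modes whose amplitude was exponentially small in $d$ at earlier times. An approximation accurate to a power of $1/d$ therefore cannot simply be propagated. We control instead the response of $\psi$ to the initial noise. The idea of combining positivity of this response with Gaussian Poincaré inequalities is due to Castillo and Dunlap [14].

In Section 2 we state the result. In Section 3 we show that the response is the heat kernel up to a factor $e^{o(d)}$. In Section 4 we deduce that $\psi$ is a function of one Gaussian field. In Section 5 we summarize and describe what remains open.

## 2 Gaussian Closure in High Dimension

Let $W$ be white noise on $\mathbb R^d$, and let $H=L^2(\mathbb R^d)$. We write $\|\cdot\|_q$ for the $L^q$ norm with respect to the noise. Put $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $e_t=p_t/\|p_t\|_H$. We study the time-dependent Ginzburg–Landau (TDGL) equation

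$$\partial_t\psi=\Delta\psi+d\,g(\psi)\quad(t\ge1),\qquad \psi(x,1)=\sigma\int e_1(x-y)\,W(dy).\tag{2.1}$$

The initial field is the one generated from white noise by the linear stage of the dynamics. Its squared wavenumber is close to $d/4$, so the factor $d$ keeps the two terms comparable. Rescaling lengths by $\sqrt d$ and times by $d$ removes this factor.

We assume that $g$ is smooth and odd with bounded derivatives, that $g(1)=0$, and that $g(s)/s$ is strictly decreasing for $s>0$. Write $a=g'(0)>0$, $A=\sup|g'|$ and $U(s)=\int_s^1g$. The amplitude $\sigma\le1$ may depend on $d$, with $\log\sigma=o(d)$. Let $t_*$ be the largest root of $4a(t-1)=\log t$, so that $t_*=1$ if $a\ge1/4$.

For $t>t_*$ we have $4at>1$. The problem

$$F''(w)-wF'(w)+4t\,g(F(w))=0\tag{2.2}$$

then has exactly one nonzero, odd, nondecreasing solution $F_t$ in the Gaussian Sobolev space $H^1$, and $F_t\to\operatorname{sgn}$ as $t\to\infty$ (Section 4.2).

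Define the response function and the normalized linear part of $\psi$ by

$$G(x,t;y)=\frac{\delta\psi(x,t)}{\delta W(y)},\qquad h(y)=\mathbb E\,G(0,t;y),\qquad w(x,t)=\frac1{\|h\|_H}\int h(y-x)\,W(dy).$$

The field $w$ is exactly Gaussian, with unit variance.

**Theorem.** *Fix $s,t>t_*$ and $B<\infty$. As $d\to\infty$:*

1. *$\|\psi(x,t)-F_t(w(x,t))\|_2\to0$.*
2. *$\mathbb E\,w(x,t)w(x',t)\to e^{-r^2/8t}$ for fixed $r=|x-x'|$.*
3. *Every positive and negative moment of $G(x,t;y)/e_t(x-y)$ is $e^{o(d)}$, uniformly for $|x-y|\le B\sqrt d$.*
4. *Uniformly for $r=|x-x'|\le B\sqrt d$,*
$$\mathbb E\,\psi(x,t)\psi(x',s)=e^{o(d)}\Big(\frac{4ts}{(t+s)^2}\Big)^{d/4}e^{-r^2/4(t+s)}.$$

Parts (1) and (2) determine all equal-time correlations in the limit. In particular, the two-point function $C(r,t)$ obeys

$$\lim_{t\to\infty}\lim_{d\to\infty}C(r\sqrt t,t)=\frac2\pi\arcsin e^{-r^2/8},\tag{2.3}$$

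which is the OJK result with $L\sim t^{1/2}$. By (4), to leading order in $d$ the autocorrelation decays as $(L(s)/L(t))^{d/2}$ for $t\gg s$.

Parts (1), (2) and (4) also hold for the usual choice $g=a(\psi-\psi^3)$ when $\sigma=o(d^{-1/2})$. To see this, modify $g$ outside $[-1,1]$ so that it meets our assumptions. If the initial data are clipped to $[-1,1]$, the two equations have the same solution. Since $g'$ is bounded above, clipping changes either solution by at most $e^{Cd}\,p_{t-1}*(|\psi(\cdot,1)|-1)_+$. This has $L^2$ norm $O(e^{Cd-1/4\sigma^2})$, which is smaller than every exponential in $d$.

## 3 Response Approach

### 3.1 Notation and elementary bounds

Fix $T>1$ and consider times in $[1,T]$. Constants $C,c$ depend only on $g$ and $T$ unless a subscript says otherwise.

Let $D_y=\delta/\delta W(y)$ be the Malliavin derivative. Let $\phi_n$ be the component of a random variable $\phi$ in the $n$th Wiener chaos, and define $N$ by $N\phi_n=n\phi_n$. We use the following standard facts [16]:

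- $e^{-uN}$ is a symmetric Markov semigroup, and $DN=(N+1)D$.
- $\operatorname{Cov}(\phi,\phi')=\mathbb E\langle D\phi,(N+1)^{-1}D\phi'\rangle_H$.
- $\|\phi-\mathbb E\phi\|_q\le C_q\big\|\|D\phi\|_H\big\|_q$ (the Poincaré inequality).
- $\|\phi\|_4\le3^{K/2}\|\phi\|_2$ if $\phi$ has chaos order at most $K$ (hypercontractivity).

For fixed $d$, Duhamel's formula shows that $\psi$ and its derivatives have all moments. This justifies the integrations by parts below. The field $\psi$ is stationary, isotropic and odd in $W$. By comparison, $|\psi|\le1+p_{t-1}*|\psi(\cdot,1)|$, so $\|\psi\|_q\le C_q$. The energy $\mathcal E=\mathbb E[\frac12|\nabla\psi|^2+d\,U(\psi)]$ satisfies

$$\mathcal E'=-\|\partial_t\psi\|_2^2,\qquad 0\le\mathcal E\le Cd.\tag{3.1}$$

The response is positive and solves $\partial_tG=\Delta_xG+VG$ with $V=d\,g'(\psi)$. Set

$$M=\int G\,dy,\qquad \chi(t)=\mathbb EM,\qquad \omega(t)=\chi(t)\|p_t\|_H,$$

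and define $R$ and $S$ by

$$G=\chi(t)\,p_t(x-y)\,R=\omega(t)\,e_t(x-y)\,R,\qquad S=R+1/R.$$

Let $\tilde V=V-\chi'/\chi$, so that $|\tilde V|\le2Ad$. Let $\mathsf B$ denote the average over the Brownian bridge $X$ from $(y,0)$ to $(x,t)$. Under $\mathsf B$, $X_s$ has mean $y+s(x-y)/t$ and variance $2s(t-s)/t$ in each coordinate. The Feynman–Kac formula gives, for $1\le s\le t$,

$$R(x,t;y)=\mathsf B\big[e^{\int_s^t\tilde V(X_u,u)du}R(X_s,s;y)\big],\qquad R(x,1;y)=1.\tag{3.2}$$

By Jensen's inequality,

$$S(x,t;y)\le e^{2Ad(t-s)}\,\mathsf B[S(X_s,s;y)],\qquad S\le e^{Cd}.\tag{3.3}$$

Let $\mathsf Q$ be the bridge reweighted by $\exp(\int_1^t\tilde V)/R$. Its density is at most $e^{Cd}$. So if $\zeta$ is a standard Gaussian vector under $\mathsf B$, Jensen's inequality gives

$$\mathsf Q[e^{u|\zeta|^2}]\le e^{Cud}\quad(0\le u\le\tfrac14),\qquad \mathsf Q[|\zeta|^2]\le Cd.\tag{3.4}$$

Differentiating (3.2), we find

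$$D\log R(x,t;y)=d\int_1^t\mathsf Q\big[g''(\psi(X_s,s))\,G(X_s,s;\cdot)\big]\,ds.\tag{3.5}$$

For random $Y\ge0$ and deterministic $Z>0$, we write $Y\preceq Z$ if for all finite $q$ and $B$

$$\|Y\|_q\le e^{o(d)}Z,$$

uniformly over the times considered and over spatial arguments in the ball of radius $B\sqrt d$. Such bounds can be multiplied. They also imply that, for each $\eta>0$, the event $Y>e^{\eta d}Z$ is *negligible*: its probability is smaller than every exponential in $d$.

**Averaging rule.** Suppose $Y\le e^{Cd}$ and $Y\preceq Z$, where $Z\ge e^{-Cd}$ does not depend on the spatial arguments. Then the bound $\preceq Z$ survives averaging these arguments against any random probability measure whose density is at most $e^{Cd}$ relative to a Gaussian with centre $O(\sqrt d)$ and bounded covariance.

Indeed, Jensen's inequality with power $j$ removes the density at the cost $e^{Cd/j}$, and $j$ is arbitrary. For large $B$, the Gaussian mass outside the ball of radius $B\sqrt d$ is at most $e^{-cB^2d}$. The same tail bound lets us discard points outside a large ball in the integrals below.

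Our aim in this section is to prove $S\preceq1$ on $[1,T]$. We assume until further notice that, for some $T_1\le T$ and a small $\delta>0$,

$$S\preceq e^{\delta d}\quad\text{on }[1,T_1],\tag{3.6}$$

and we show that $\delta$ can be halved. Since $\|h\|_H\le\|\psi\|_2\le C$ and $\mathbb ER\ge1/\mathbb E(1/R)$, the assumption implies $\omega\preceq e^{\delta d}$.

### 3.2 Decay of the averaged response

Let $\Theta_{\tau,k}=(p_\tau*S^k)^{1/k}$, with the convolution taken in $x$ and $\Theta_{0,k}=S$. Let $\alpha(\tau,k)$ be the least $\alpha$ for which $\Theta_{\tau,k}\preceq e^{\alpha d}$. Then $0\le\alpha\le\delta$. Also, $\alpha$ is nonincreasing in $\tau$ by the averaging rule, and nondecreasing in $k$.

Draw $x'$ from $p_\tau(x-\cdot)$ and run a bridge from $y$ to $x'$. Then $X_s$ is Gaussian with variance $2\tau_s$, where $\tau_s=\tau s^2/t^2+s(t-s)/t$. For $\tau\le1/4$,

$$\tau+(t-s)/2T\le\tau_s\le T.$$

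Using (3.3) with $s=\max(1,t-2T\eta)$, we obtain

$$\alpha(\tau-\eta,k)\le\alpha(\tau,k)+4AT\eta\qquad(0\le\eta\le\tau\le\tfrac14).\tag{3.7}$$

Now let $Y=p_\tau*R^{\pm k}$. Draw $x'$ with density $p_\tau(x-x')R(x',t;y)^{\pm k}/Y$, and then draw a path from the corresponding $\mathsf Q$. Call the resulting law of $X_s$ $\nu_s$.

**Lemma 1.** *There are constants $k_*\ge4$, $C_1$ and $c_1>0$ with the following property. If $k\ge k_*$, $0\le\tau\le1/k$, $\alpha(\tau,16k)\le\alpha$ and $\omega\preceq e^{\alpha d}$, then*

$$\Big\|\int G(X,s;\cdot)\,\nu_s(dX)\Big\|_H\preceq\exp\big(d\,[\,C_1(\alpha+\tau^2)-c_1\min(\tau+t-s,\,1/k)\,]\big).$$

*Proof.* Let $f$ be the density of $\nu_s$ relative to the Gaussian law $\gamma$ of variance $2\tau_s$ described above. By (3.2), $f$ is at most the conditional mean, given $X_s$, of

$$e^{2Ad(t-s)}\,S(x',t;y)^{k+1}\,S(X_s,s;y)/Y.$$

Jensen's inequality gives $1/Y\le\Theta_{\tau,k}^k$. Hence

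$$\|f\|_{L^4(\gamma)}\preceq\exp\big(d\,[\,2A(t-s)+(2k+2)\alpha\,]\big).$$

The product $e_s(X-y')e_s(X'-y')$ equals $e^{-|X-X'|^2/8s}$ times the Gaussian density in $y'$ with mean $(X+X')/2$ and variance $s$. The squared norm in the lemma is therefore $\omega(s)^2$ times the mean of

$$e^{-|X-X'|^2/8s}\,R(X,s;y')\,R(X',s;y'),$$

where $X,X'$ are independent with law $\nu_s$. Apply Jensen's inequality with power $k$, and then Hölder's inequality with exponents $2,4,4$ under $\gamma\otimes\gamma$. The norm is at most

$$\omega(s)\,(1+2k\tau_s/T)^{-d/8k}\,\|f\|_{L^4(\gamma)}^{1/k}\,\big\langle R(X,s;y')^{8k}\big\rangle^{1/8k},$$

where the last average is Gaussian. In that average, $X$ conditioned on $y'$ has variance $2\tau'$ with $1/\tau'\le1/\tau_s+1/2$. Thus $\tau'\ge\tau-\tau^2/2$, and by (3.7) the last factor is $\preceq e^{(\alpha+C\tau^2)d}$.

Choose $k_*$ with $\log(1+2k_*)\ge64AT^2$. By concavity of the logarithm,

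$$2A(t-s)\le4AT\tau_s\le\tfrac1{16}\log(1+2k\tau_s/T).$$

A factor $(1+2k\tau_s/T)^{-d/16k}\le e^{-cd\min(\tau_s,1/k)}$ remains, and the lemma follows. ∎

### 3.3 Localization

The subscript $\perp$ will denote the first $d-1$ coordinates. Put $m=(d-1)/4t$. For $\Gamma\in H$ with unitary Fourier transform $\hat\Gamma$, define the seminorm

$$[\Gamma]_\epsilon^2=\int\Big(\frac{|y_\perp|^2}{4t^2}-(1+\epsilon)m\Big)_+\Gamma^2\,dy+\int\big(|\xi|^2-(1+\epsilon)m\big)_+|\hat\Gamma|^2\,d\xi.$$

It measures how far $\Gamma$ extends beyond $e_t$ in position or in wavenumber.

**Lemma 2.** *For small $\delta$, $\epsilon=C\sqrt\delta$ and $y_\perp=0$, we have $[D\log R(0,t;y)]_\epsilon\preceq e^{-\delta d}$.*

*Proof.* For $0<\lambda\le1/8T$ let

$$\|\Gamma\|_{(\lambda)}^2=\int e^{\lambda|y_\perp|^2/4t^2}\Gamma^2\,dy+\int e^{\lambda|\xi|^2}|\hat\Gamma|^2\,d\xi.$$

We first show that

$$\|G(X,s;\cdot)\|_{(\lambda)}^2\le(1-\lambda/2s)^{-d/2}\,e^{\lambda|X_\perp|^2}\,Y(X,s),\qquad Y\preceq e^{4\delta d},\quad Y\le e^{Cd}.\tag{3.8}$$

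For the position term, insert $G=\omega e_sR$ and complete the square. What is left is $\omega^2$ times a Gaussian average of $R^2$.

For the wavenumber term, use the initial condition to write $G(X,s;\cdot)=\mu*p_1$. Here $\mu$ is a positive measure, within a factor $e^{\pm Cd}$ of a multiple of $p_{s-1}(X-x')\,dx'$. The term equals $\int(G*p_{1-\lambda})\,d\mu$. Its integrand is $\chi(s)p_{s+1-\lambda}(X-x')$ times a Gaussian average of $R$. Moreover,

$$\int p_{s+1-\lambda}(X-x')\,\mu(dx')=\int G(X,s;y')\,p_{s-\lambda}(X-y')\,dy',$$

which is $\chi(s)p_{2s-\lambda}(0)$ times another such average. Since $\chi^2p_{2s-\lambda}(0)=\omega^2(1-\lambda/2s)^{-d/2}$, the averaging rule gives (3.8).

Let $\Gamma_s$ be the integrand in (3.5). Under the bridge, $(X_s)_\perp$ is centred with variance at most $2(t-s)$. Equations (3.4) and (3.8) give

$$\|\Gamma_s\|_{(\lambda)}^2\preceq\exp\big(d\,[\,\lambda/4t+C\lambda(\lambda+t-s)+4\delta\,]\big).$$

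Take $\lambda=\sqrt\delta$ and $C_2=(C_1+1)/c_1$. There are two cases.

If $t-s\le C_2\delta$, we use $u_+\le e^{\lambda u}/\lambda$ to get

$$[\Gamma_s]_\epsilon^2\le\lambda^{-1}e^{-\lambda(1+\epsilon)m}\|\Gamma_s\|_{(\lambda)}^2\preceq e^{d(C\delta-\lambda\epsilon/4T)}.$$

This is at most $e^{-2\delta d}$ when $\epsilon$ is a large multiple of $\sqrt\delta$.

If $t-s>C_2\delta$, Lemma 1 with $\tau=0$ and $k=k_*$ gives $\|\Gamma_s\|_H\preceq e^{-\delta d}$. For every $K>0$,

$$[\Gamma_s]_\epsilon^2\le2Kd\,\|\Gamma_s\|_H^2+\lambda^{-1}e^{-\lambda Kd}\|\Gamma_s\|_{(\lambda)}^2.$$

Taking $K$ large gives the same bound. Integration over $s$ completes the proof. ∎

Localization ties the spatial gradient to the chaos order. Let $\phi$ be a stationary field. Let $f_n(y_1,\dots,y_n)$ be the symmetric kernel of $\phi_n$ at the origin, normalized so that $\|f_n\|=\|\phi_n\|_2$. Set

$$\mathcal A_i=\nabla_{y_{i\perp}}+y_{i\perp}/2t,\qquad l_n=\|\mathcal A_1f_n\|.$$

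On kernels, $\nabla_\perp$ acts as $-\mathcal P$, where $\mathcal P=\sum_i\nabla_{y_{i\perp}}$. Integration by parts gives

$$\Big\langle\mathcal Pf_n,\sum_i\mathcal A_if_n\Big\rangle=\|\mathcal Pf_n\|^2-nm\|f_n\|^2,\qquad l_n^2=\|\nabla_{y_{1\perp}}f_n\|^2+\frac{\|y_{1\perp}f_n\|^2}{4t^2}-2m\|f_n\|^2.$$

Consequently

$$\big|\,\|\nabla_\perp\phi_n\|_2^2-nm\|\phi_n\|_2^2\,\big|\le n\,l_n\|\nabla_\perp\phi_n\|_2,\qquad\sum_{n\ge1}l_n^2\le2\epsilon m\operatorname{Var}\phi+\mathbb E[D\phi]_\epsilon^2.\tag{3.9}$$

Dividing the first inequality by $n$ and summing, we find

$$m\sum_{n>K}\|\phi_n\|_2^2\le\frac{\|\nabla\phi\|_2^2}{K+1}+\|\nabla\phi\|_2\big(2\epsilon m\operatorname{Var}\phi+\mathbb E[D\phi]_\epsilon^2\big)^{1/2}.\tag{3.10}$$

Hypercontractivity and Hölder's inequality give

$$\sum_{n\le K}\|\phi_n\|_2^2\le3^K\|\phi\|_{4/3}^2\le3^K\|\phi\|_1\|\phi\|_2.$$

Suppose that $\mathbb E[D\phi]_\epsilon^2\le\|\phi\|_2^2$ and $d$ is large. Combining the last two displays,

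$$\|\phi\|_1\le\tfrac12\,3^{-K}\|\phi\|_2\quad\Longrightarrow\quad\|\nabla\phi\|_2^2\ge cd\min(K,1/\epsilon)\,\|\phi\|_2^2.\tag{3.11}$$

Thus a localized field that is concentrated on a rare event has a large gradient.

### 3.4 Moments of the response

**Lemma 3.** *For each $k\ge2$ there are $\delta_k>0$ and $C_k$ such that the following holds if $\delta\le\delta_k$. For every $B$, all sufficiently large $d$ and $|x-y|\le B\sqrt d$,*

$$\|R\|_k\le C_k\,\mathbb ER,\qquad\|1/R\|_k\le C_k/\mathbb ER.$$

*Proof.* Fix $v$ along the last axis with $|v|\le B\sqrt d$. By isotropy it suffices to consider the stationary field $\rho(x,t)=R(x,t;x-tv)$. From $\partial_tR=\Delta_xR-t^{-1}(x-y)\cdot\nabla_xR+\tilde VR$ we obtain

$$\partial_t\rho=\Delta\rho-v\cdot\nabla\rho-2\operatorname{div}(\beta\rho)+\hat V\rho,\qquad\beta=\frac{\nabla_yR}R,\quad\hat V=\tilde V+\frac{\Delta_yR}R.$$

In (3.2) with $s=1$, only the mean of $X_1$ depends on $y$ once we condition on $X_1$. Let $\zeta$ be $X_1$ standardized, and let $\vartheta^2=(t-1)/2t$. Then $\beta=\vartheta\,\mathsf Q[\zeta]$ and $\Delta_yR/R=\vartheta^2\mathsf Q[|\zeta|^2-d]$. By (3.4), $|\beta|^2+|\hat V|\le Cd$.

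Let $\bar\rho=\rho/\mathbb E\rho$ and $\phi=\bar\rho^{\pm k/2}$. Divergences have zero mean by stationarity, so $v$ drops out and $|\partial_t\log\mathbb E\rho|\le Cd$. Integration by parts and Young's inequality give

$$\frac d{dt}\|\phi\|_2^2\le C_k'd\,\|\phi\|_2^2-\|\nabla\phi\|_2^2.$$

By Lemma 2, $[D\phi]_\epsilon\le e^{-\delta d/2}\phi$ outside a negligible event. Since $\phi$ lies between $e^{\pm Ckd}$, it follows that $\mathbb E[D\phi]_\epsilon^2=o(\|\phi\|_2^2)$.

Choose $K$ and $\delta_k$ so that $c\min(K,1/\epsilon)>C_k'$. By (3.11), $\|\phi\|_2$ decreases whenever $\|\phi\|_1/\|\phi\|_2\le3^{-K}/2$. As $\phi=1$ initially, it remains to show that this ratio is small whenever $\|\phi\|_2$ is large.

For the positive power this follows from $\mathbb E\bar\rho=1$ and Hölder's inequality. This proves the first bound.

For the negative power, let $\Lambda=-\mathbb E\log\bar\rho$. The equation for $\rho$ gives

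$$\Lambda'\le Cd-\tfrac12\|\nabla\log\rho\|_2^2.$$

Lemma 2 and (3.10) with $K=0$ give $\|\nabla\log\rho\|_2^2\ge\frac m2\operatorname{Var}\log\rho-1$. The first bound and the Paley–Zygmund inequality give $\mathbb P(\bar\rho\ge1/2)\ge c$, and therefore $\operatorname{Var}\log\rho\ge c(\Lambda-\log2)_+^2$. Hence $\Lambda\le C$.

It follows that $\mathbb P(\bar\rho<\eta)\le C/\log(1/\eta)$ for $0<\eta<1$. Thus

$$\|\phi\|_1\le\eta^{-k/2}+\big(C/\log(1/\eta)\big)^{1/2}\|\phi\|_2,$$

which is what we needed. ∎

### 3.5 The mean response

**Lemma 4.** *If $\delta\le\delta_4$, then $|\log\mathbb ER|\le C_Bd^{3/4}$ for $|x-y|\le B\sqrt d$ and large $d$. In particular, $\omega\preceq1$.*

*Proof.* The field $\bar M=M/\chi=\int p_t(x-y)R\,dy$ is stationary and isotropic, with mean one. Lemma 3, with the inequalities of Minkowski and Jensen, gives $\|\bar M^{\pm1}\|_4\le C$. From $\partial_t\bar M=\Delta\bar M+\tilde V\bar M$ we then get

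$$\int_1^{T_1}\|\nabla\bar M\|_2^2\,dt\le Cd.$$

Put $y=0$ and fix an endpoint $(\bar x,\bar t)$. Let $b(x,t)=p_{\bar t-t}(\bar x-x)$ and

$$r(t)=p_{\bar t}(\bar x)^{-1}\int b(x,t)\,p_t(x)\,\mathbb ER(x,t;0)\,dx.$$

Then $r(1)=1$ and $r(\bar t)=\mathbb ER(\bar x,\bar t;0)$. By (3.2), $\log r$ has Lipschitz constant $2Ad$.

Let $\theta=d^{-3/4}$ and $t_i=1+i\theta$. Consider the intervals $[t_i,t_{i+1}]$ with $i\ge1$ and $t_{i+1}\le\bar t-\theta$. The remaining times contribute $O(d\theta)$ to $\log r(\bar t)$. On each such interval put $t'=2t_i-t$ and

$$Z(t)=\int b(x,t)\,\mathbb E\big[G(x,t;0)M(x,t')\big]\,dx.$$

By the positive and negative moment bounds, $Z(t)$ is within a constant factor of $p_{\bar t}(\bar x)\,r(t)\,\chi(t)\,\chi(t')$. Since $b$ solves the backward heat equation,

$$Z'=\int\mathbb E\Big[G\Big(2\nabla b\cdot\nabla M(t')+b\,\big(V(t)-V(t')\big)M(t')\Big)\Big]dx.$$

Isotropy gives $\|\nabla b\cdot\nabla M\|_2=|\nabla b|\,\|\nabla M\|_2/\sqrt d$. The probability measure proportional to $b\,\mathbb EG\,dx$ has density at most $e^{Cd}$ relative to the bridge. As in (3.4), the mean of $|\nabla\log b|$ under it is at most $C_B\sqrt{d/(\bar t-t)}$. Hölder's inequality now gives

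$$|Z'/Z|\le C_B(\bar t-t)^{-1/2}\|\nabla\bar M(t')\|_2+Cd\,\|\psi(t)-\psi(t')\|_2.$$

Integrate and sum over the intervals. By the Cauchy–Schwarz inequality, the first term contributes $O(\sqrt{d\log d})$. By (3.1),

$$\|\psi(t)-\psi(t')\|_2^2\le2\theta\,[\mathcal E(t_{i-1})-\mathcal E(t_{i+1})],$$

so the second contributes $O(d^{3/2}\theta)$.

On each interval, the increments of $\log Z$ and $\log r$ differ by $O(1)$ plus the second difference of $\log\chi(t_i)$. The $O(1)$ terms sum to $O(1/\theta)$. The second differences telescope to $O(d\theta)$. All these errors are $O(d^{3/4})$.

The bound on $\omega$ follows from $\|h\|_H\le C$. ∎

### 3.6 Closing the estimate

Lemmas 3 and 4 show that low moments of $S$ are $e^{o(d)}$. We now pass to all moments.

Let $c_2=c_1/4C_1$. Suppose that $k\ge k_*$, $\delta\le\min(\delta_4,\delta_k)$ and $0<\tau\le\min(c_2,1/k)$. We claim that

$$\alpha(\tau,16k)\le c_2\tau\quad\Longrightarrow\quad\alpha(\tau,k)=0.\tag{3.12}$$

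For $Y=p_\tau*R^{\pm k}$, equation (3.5) and Lemma 1 give

$$\|D\log Y\|_H\le Ckd\int_1^t\Big\|\int G(X,s;\cdot)\,\nu_s(dX)\Big\|_Hds\preceq e^{-c_1\tau d/2}.$$

By the Poincaré inequality for all $q$, the event $|\log Y-\mathbb E\log Y|>1$ is negligible. Lemmas 3 and 4 give $\mathbb EY\le e^{o(d)}$, and $Y\le e^{Ckd}$ always. Hence $Y\preceq1$, which proves (3.12).

Now define

$$\tau^{(i)}=\frac\delta{c_2}\Big(\frac{4AT}{4AT+c_2}\Big)^i,\qquad k_i=16^{I-i}k_*\qquad(0\le i\le I).$$

Here $I$ is chosen so that $4AT\tau^{(I)}\le\delta/2$, and it does not depend on $\delta$. There is therefore a fixed $\delta_0>0$ such that (3.12) applies to every pair $(\tau^{(i)},k_i)$ when $\delta\le\delta_0$.

The premise of (3.12) holds for $i=0$ because $\alpha\le\delta$. If $\alpha(\tau^{(i)},k_i)=0$, then (3.7) gives $\alpha(\tau^{(i+1)},k_i)\le c_2\tau^{(i+1)}$, which is the next premise. Thus $\alpha(\tau^{(I)},k_*)=0$. A last use of (3.7) gives $S\preceq e^{\delta d/2}$.

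Repeating this step shows that $S\preceq e^{\delta_0d}$ on $[1,T_1]$ implies $S\preceq1$ there. By (3.3), the weaker bound then holds up to time $T_1+\delta_0/2A$. Starting from $T_1=1$, finitely many such extensions give

$$S\preceq1\quad\text{on }[1,T].\tag{3.13}$$

The lemmas above now apply on $[1,T]$ with $\delta$ arbitrarily small.

## 4 The Underlying Gaussian Field

### 4.1 Amplitude and two-time correlations

We have $(\log\omega)'=\mathbb E[V\bar M]-d/4t$ and $|V-ad|\le Cd|\psi|$. Therefore

$$\big|d^{-1}(\log\omega)'-(a-1/4t)\big|\le C\|\psi\|_2.\tag{4.1}$$

The Poincaré inequality and (3.13) give $\|\psi\|_2\le e^{o(d)}\omega$.

Let $\ell(t)$ be a subsequential limit of the uniformly Lipschitz functions $d^{-1}\log\omega(t)$. Then $\ell\le0$, $\ell(1)=0$, and $\ell'=a-1/4t$ wherever $\ell<0$.

Suppose that $\ell(t)<0$ for some $t\ge t_*$, and let $s$ be the last earlier zero of $\ell$. Then $\ell(t)=j(t)-j(s)$, where $j(t)=a(t-1)-\frac14\log t$. But $j$ is convex and $j(t)\ge0=j(1)$, so $j(s)\le j(t)$. This is a contradiction.

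Hence $\omega(t)=e^{o(d)}$ for $t\ge t_*$. With (3.13), this proves part (3) of the Theorem.

For part (4), write $R=R(x,t;y)$ and $R'=R(x',s;y)$. The covariance formula gives

$$\mathbb E\,\psi(x,t)\psi(x',s)=\omega(t)\omega(s)\int e_t(x-y)\,e_s(x'-y)\;\mathbb E\big[R\,(N+1)^{-1}R'\big]\,dy.$$

The operator $(N+1)^{-1}$ is Markov and preserves expectations. The expectation in the integrand therefore lies between $(\|1/R\|_1\|1/R'\|_1)^{-1}$ and $\|R\|_2\|R'\|_2$, and so it is $e^{o(d)}$. The remaining Gaussian integral is the expression in (4).

### 4.2 The profile

Let $\gamma$ now be the standard Gaussian density on the line, and set

$$\mathcal E_*(t)=\min_{F\text{ odd}}\int\Big(\frac{F'^2}{8t}+U(F)\Big)\gamma\,dw.$$

A minimizer exists, solves (2.2), and can be taken with $0\le F\le1$ for $w>0$. It is nondecreasing because $\gamma F'=4t\int_w^\infty g(F)\gamma$. For $4at>1$, a small linear trial function shows that $\mathcal E_*(t)<U(0)$, so $F\ne0$.

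The function $\mathcal E_*$ is concave in $1/t$, and hence continuous. The trial function $\tanh(\sqrt t\,w)$ shows that $\mathcal E_*\to0$. Thus $F_t\to\operatorname{sgn}$ in $L^2(\gamma)$.

Uniqueness follows by a classical comparison argument (cf. [17]). Two nonzero, odd, nondecreasing solutions $F_1,F_2$ are positive for $w>0$. On a maximal interval where $F_1>F_2>0$, the function $\gamma(F_1'F_2-F_2'F_1)$ is strictly increasing, since $g(s)/s$ decreases. Yet it is nonnegative at the left end and nonpositive at the right end, which is impossible.

### 4.3 Reduction to one field

We first consider times at which the solution changes slowly.

**Lemma 5.** *Let $t=t_d\to t_\infty\in(t_*,T]$. Suppose that $\|\partial_t\psi\|_2=o(d)$ and $\liminf\|\psi\|_2>0$ at these times. Then $\|\psi-F_{t_\infty}(w)\|_2\to0$, $\mathcal E/d\to\mathcal E_*(t_\infty)$, and the covariance of $w$ tends to $e^{-r^2/8t_\infty}$.*

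*Proof.* We evaluate all fields at $x=0$ and write $G_y=G(0,t;y)$. Lemma 3 gives

$$\sum_nn\|\psi_n\|_2^2\le\int\|G_y\|_4^2\,dy\le C\|h\|_H^2+o(1)\le C.\tag{4.2}$$

In particular, $\|h\|_H$ is bounded away from zero.

*The limiting equation.* Use (3.8) with $s=t$, $X=0$, $\lambda=\epsilon/8T$ and $\delta\to0$. It shows that $\mathbb E[G]_\epsilon^2\to0$ for each small $\epsilon>0$. The same holds for $Dg(\psi)=g'(\psi)G$.

Fix $n$, and let $\phi$ be any linear combination of $\psi_n$ and $g(\psi)_n$ with bounded coefficients. By (3.9) and isotropy,

$$\|\nabla\phi\|_2^2=\frac{nd}{4t}\|\phi\|_2^2+o(d).\tag{4.3}$$

Polarize this identity and test (2.1) against $4t\,g(\psi)_n-n\psi_n$. We obtain

$$\|4t\,g(\psi)_n-n\psi_n\|_2\to0\quad\text{for each }n.$$

Put $\kappa=4TA+1$ and $\Psi(u)=4t\,g(u)+\kappa u$, so that $1\le\Psi'\le C$. Let $\tilde\psi=(N+\kappa)^{-1}\Psi(\psi)$. The last display controls the low chaoses of $\tilde\psi-\psi$. The high ones are controlled by (4.2) and the resolvent. Hence $\|\tilde\psi-\psi\|_2\to0$, and

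$$N\tilde\psi=4t\,g(\tilde\psi)+o(1)\quad\text{in }L^2.\tag{4.4}$$

Let $\mathcal K=(N+\kappa+1)^{-1}$. Then $\Gamma=D\tilde\psi=\mathcal K(\Psi'(\psi)G)$ is nonnegative, and $\int\|\Gamma_y\|_4^2\,dy\le C$. Also $\mathbb E\Gamma-h\to0$ in $H$. Write $J=\Psi'(\tilde\psi)$ and apply the bounded operator $D(N+\kappa)^{-1}$ to (4.4). This gives

$$\int\|\Gamma_y-\mathcal K(J\Gamma_y)\|_2^2\,dy\to0.$$

*All the $\Gamma_y$ are nearly proportional.* This step is an approximate form of the one-dimensional symmetry of monotone solutions, proved for the Ornstein–Uhlenbeck operator in [18].

Let $\Phi=\langle\Gamma,h\rangle_H/\langle\mathbb E\Gamma,h\rangle_H$. Then $\Phi\ge0$, $\mathbb E\Phi=1$, $\|\Phi\|_4\le C$, and $\Phi=\mathcal K(J\Phi)+o(1)$ in $L^2$. The variable $f=f_y=\Gamma_y-\Phi\,\mathbb E\Gamma_y$ has mean zero and satisfies

$$f=\mathcal K(Jf)+z_y,\qquad\int\|z_y\|_2^2\,dy\to0.$$

In terms of its positive and negative parts,

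$$|f|\le\mathcal K(J|f|)-2\min\big(\mathcal K(Jf_+),\mathcal K(Jf_-)\big)+|z_y|.$$

Multiply by $J\Phi$, take expectations, and use the symmetry of $\mathcal K$ and $J\ge1$. We find

$$\mathbb E\big[\Phi\min(\mathcal Kf_+,\mathcal Kf_-)\big]\le C\|z_y\|_2+o(1)\|f\|_2.$$

For any $u>0$, positivity gives $\mathcal Kf_\pm\ge e^{-(\kappa+1)u}e^{-uN}\mathcal Kf_\pm$. The spectral gap of $N$ gives

$$e^{-uN}\mathcal Kf_\pm=\frac{\|f\|_1}{2(\kappa+1)}+O(e^{-u}\|f\|_2)\quad\text{in }L^2.$$

Therefore

$$\|f_y\|_1\le Ce^{-u}\|f_y\|_2+C_u\big(\|z_y\|_2+o(1)\|f_y\|_2\big).$$

Letting $d\to\infty$ and then $u\to\infty$ gives $\int\|f_y\|_1^2\,dy\to0$. Interpolating with the $L^4$ bound gives $\int\|f_y\|_2^2\,dy\to0$. Thus $D\tilde\psi-\Phi h\to0$ in $L^2(\mathbb P;H)$.

*Identification.* The Poincaré inequality in the directions orthogonal to $h$ now shows that $\tilde\psi-F(w)\to0$ in $L^2$, where $F(w)=\mathbb E[\tilde\psi\mid w]$. The function $F$ is odd. It is nondecreasing because $\langle\Gamma,h\rangle_H\ge0$.

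Conditioning on $w$ commutes with $N$. So by (4.4), $F$ solves (2.2) up to $o(1)$ in $L^2(\gamma)$. In particular, it is bounded in $H^1(\gamma)$ and hence precompact in $L^2(\gamma)$. Every limit is a nonzero, odd, nondecreasing solution, and therefore equals $F_{t_\infty}$.

Testing (2.1) against $\psi$ gives $\|\nabla\psi\|_2^2/d=\mathbb E[\psi g(\psi)]+o(1)$. By (2.2) this tends to $\int F_{t_\infty}'^2\gamma\,dw/4t_\infty$, which proves the claim about $\mathcal E$.

Finally, consider the rotation-invariant probability measure $|\hat h(\xi)|^2d\xi/\|h\|_H^2$. By (4.3) with $n=1$, the mean of $|\xi|^2/d$ tends to $1/4t_\infty$. Since $[h]_\epsilon\to0$ for every $\epsilon$, the variable $|\xi|^2/d$ concentrates at this value. Each coordinate of $\xi$ is thus asymptotically Gaussian with variance $1/4t_\infty$. The covariance of $w$ is the mean of $\cos(r\xi_1)$, which tends to $e^{-r^2/8t_\infty}$. ∎

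### 4.4 Extension to all times

Let $\mathcal I$ be any closed interval in $(t_*,T)$. Since $\log\omega=o(d)$ there, (4.1) shows that $\int_{\mathcal I}\|\psi\|_2\,dt$ is bounded below. Hence $\|\psi\|_2$ is bounded below on a subset of $\mathcal I$ whose measure is bounded below. By (3.1), this subset contains a time $t_d$ at which $\|\partial_t\psi\|_2=O(\sqrt d)$.

Lemma 5, applied along subsequences, gives $\mathcal E(t_d)/d-\mathcal E_*(t_d)\to0$. The function $\mathcal E$ is monotone, $\mathcal E_*$ is continuous, and $\mathcal I$ is arbitrary. Therefore $\mathcal E/d\to\mathcal E_*$ locally uniformly on $(t_*,T)$.

Now fix $t\in(t_*,T)$. The field $\partial_t\psi$ solves the linearized equation, so its squared norm grows at a rate of at most $2Ad$. Hence

$$\|\partial_t\psi(t)\|_2^2\le Cd\,[\mathcal E(t-1/d)-\mathcal E(t)]=o(d^2).$$

Moreover, $\liminf\|\psi(t)\|_2>0$, because $\mathcal E_*(t)<U(0)$. Lemma 5 therefore applies at $t$. Since $T$ is arbitrary, this proves parts (1) and (2) and completes the proof of the Theorem. ∎

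## 5 Discussion and Summary

We have derived the Gaussian assumption from the TDGL equation in the limit $d\to\infty$. The agreement between closures found in [5, 8] showed that they are mutually consistent in this limit. Equation (2.3) shows that their common scaling function is the true one. The mechanism is visible in (4.3): on the relevant fields, the spatial Laplacian acts as $-d/4t$ times the Ornstein–Uhlenbeck operator. Positivity of the response then leaves only solutions that depend on one Gaussian variable.

The Theorem also shows which variable is Gaussian. The bulk closures of [3–5] write $\psi=f(u)$, where $f$ is the planar profile, and assume that $u$ is Gaussian. By part (1), this would require $F_t(w)=f(cw)$ for some constant $c$. With $f''+g(f)=0$, equation (2.2) would then become

$$(c^2-4t)f''(u)=u\,f'(u).$$

Thus $f''/f'$ would have to be linear, as it is for the potential chosen in [9]. For the quartic potential $f''/f'$ is bounded. In that case $u$ is not Gaussian at any fixed $t>t_*$, even at $d=\infty$. The Gaussian variable is $F_t^{-1}(\psi)$.

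Three questions remain open. First, we take $d\to\infty$ before $t\to\infty$, and do not prove that the limits can be exchanged. Second, part (4) has a factor $e^{o(d)}$, so it does not decide between closures whose autocorrelation exponents differ by $o(d)$. Third, we identify the equal-time covariance of $w$ exactly, but its kernel only up to a factor $e^{o(d)}$. We have therefore not shown that $w$ coincides, realization by realization, with the normalized heat flow of the initial data.
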